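\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,slashed}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\dirac}{\slashed D}
\newcommand{\dd}{\mathfrak D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vdim}{v-dim}

\begin{document}

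\title{A short proof of the deformation theorem for $\mathrm{G}_2$ conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karigiannis and Lotay described the moduli spaces of \emph{asymptotically conical} (AC) and \emph{conically singular} (CS) \G~manifolds. At generic rates, the moduli space is a smooth manifold in the AC case with rate in $(-4,0)$, and otherwise has a finite-dimensional local model of known virtual dimension. We give a short proof of their theorem, dimension formulas included, in which one argument serves for all rates and both kinds of end. We regard a torsion-free \G~structure as a pair of closed forms satisfying an algebraic equation. The linear theory then reduces to a zeroth order map and the Dirac operator, and the virtual dimension is a difference of two indices. The slice theorem is proved directly, using the Euler vector field of the cone.
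\end{abstract}

\tableofcontents

\section{Introduction}

A \G~\emph{conifold} is a manifold with a torsion-free \G~structure whose ends are modeled on cones. It is \emph{asymptotically conical} (AC) if it approaches a cone at infinity, and \emph{conically singular} (CS) if it is the smooth part of a compact space that approaches the vertex of a cone at each of finitely many points. The purpose of this paper is to give a short proof of the main theorem of Karigiannis--Lotay~\cite{KL} on the deformations of such manifolds.

\subsubsection*{Main result}

Precise definitions, and the dimension formulas, are in Sections~\ref{conifoldsec} and~\ref{modulisec}.

\medskip
\noindent{\bf Main Theorem} (Theorem~\ref{mainthm}; Karigiannis--Lotay~\cite{KL}).
\emph{Let $(M,\ph)$ be a \G~conifold of generic rate $\nu$. Let $\mathcal M_\nu$ be the space of torsion-free \G~structures with the same cones and the same rate, modulo diffeomorphisms asymptotic to the identity.
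\begin{itemize}
\item If $M$ is AC and $\nu\in(-4,0)$, then $\mathcal M_\nu$ is a smooth manifold.
\item If $M$ is AC and $\nu<-4$, or if $M$ is CS and $\nu>0$, then $\mathcal M_\nu$ is locally the zero set of a smooth map from the infinitesimal deformations to a finite-dimensional obstruction space.
\end{itemize}
The dimension, or virtual dimension, is an explicit sum of topological terms and of spectral terms coming from the links of the cones.}

\subsubsection*{Method and earlier work}

The proof has three ingredients.
\begin{itemize}
\item We take the $3$-form and its dual $4$-form as independent \emph{closed} unknowns. Up to gauge terms, the linearized equation is then the zeroth order map $P(\eta,\xi)=\xi+{*\eta}$ on pairs of closed forms. Its index at every generic rate follows from duality and the snake lemma. This takes the place of the two weighted Hodge decompositions and the special index-change theory of~\cite{KL}.
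\item We add an unknown which absorbs the gauge terms. The equation forces it to lie in the kernel of a small perturbation of an injective Dirac operator, so it vanishes. No integration by parts is involved, and so the rates $\nu\geq-\frac52$ need no separate argument, as they do in~\cite{KL}.
\item An isometry between conifolds almost preserves the Euler vector field $r\partial_r$. Integrating this along rays shows that the diffeomorphism group acts freely and properly. The slice theorem follows at all rates, including $\nu\in(-1,0)$, where the vector fields grow.
\end{itemize}
The analysis we quote consists of Schauder estimates, the Lockhart--McOwen theory of elliptic operators, and Lockhart's computation of $L^2$ harmonic forms. No result of~\cite{KL} is used.

Several ideas are borrowed. The overall plan is that of Joyce~\cite{Joyce} for compact manifolds, and so is the use of identity~\eqref{bianchi} to remove extra terms from the equation. Gauge-fixing with the Dirac operator is due to Nordstr\"om~\cite{Nord,NordTh}. From~\cite{KL} we take the finite-dimensional correction $V$ to that gauge, and the observation that homogeneous closed and coclosed $3$-forms are exact and coexact except at rates $-3$ and $-4$. Goto~\cite{Goto} treats a \G~structure as a pair of closed forms. Auxiliary unknowns that are later forced to vanish appear in Foscolo~\cite{Foscolo} and in Foscolo--Haskins--Nordstr\"om~\cite{FHN1}. Our slice theorem follows the pattern of Ebin's~\cite{Ebin}.

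The closest later works concern other geometries. Lehmann~\cite{Lehmann} shows that AC $\mathrm{Spin}(7)$ moduli spaces are orbifolds at generic rates in $(-4,0)$. Foscolo--Haskins--Nordstr\"om~\cite{FHN2} refine the methods of~\cite{KL} for asymptotically locally conical \G~manifolds with rates in $(-3,-1)$. They also prove that a symmetry is determined by its limit at infinity, using a canonical foliation in the manner of Biquard--Hein~\cite{BH}. Proposition~\ref{properprop}(b) is a conifold counterpart of that statement.

\subsubsection*{Organization of the paper}

Section~\ref{prelimsec} records the \G~identities we need, and Section~\ref{conifoldsec} treats cones and conifolds. Section~\ref{analsec} contains the two index computations and the estimate for isometries. The main theorem is proved in Section~\ref{modulisec}, in four steps.

\subsubsection*{Conventions}

We use the orientation convention of~\cite{Bryant,Joyce}, and identify vectors with $1$-forms. Cohomology has real coefficients. A smooth manifold is a Hausdorff space with a smooth atlas. The letter $c$ denotes a positive constant which may change from line to line.

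\section{Preliminaries on $\mathrm{G}_2$ manifolds}\label{prelimsec}

The standard facts in this section are in Bryant~\cite{Bryant} and Joyce~\cite[Chapter 10]{Joyce}. A \G~structure is a positive $3$-form $\ph$. It determines a metric $g$ and a $4$-form $\psi=\Theta(\ph)=*\ph$, and it is \emph{torsion-free} if $d\ph=0$ and $d\psi=0$. In that case $\ph$ is parallel and $g$ is Ricci-flat. For any vector $X$ we have
\begin{equation}\label{algebra}
(X\hk\ph)\wedge\psi=3\,{*X},\qquad (X\hk\ph)\wedge\ph=2X\wedge\psi,\qquad *\bigl(*(X\wedge\ph)\wedge\ph\bigr)=-4X.
\end{equation}
The $3$-forms split as $\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$. The first two summands consist of the forms $a\ph$ and $*(Y\wedge\ph)$, and the third is annihilated by wedging with $\ph$ and with $\psi$. The derivative of the fibrewise analytic map $\Theta$ at $\ph$ is $L_\ph=*(\frac43\pi_1+\pi_7-\pi_{27})$. If $\tilde\ph$ is any \emph{closed} \G~structure of class $C^1$, then $d\Theta(\tilde\ph)$ has type $14$ with respect to $\tilde\ph$. That is,
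\begin{equation}\label{bianchi}
(v\hk\tilde\ph)\wedge d\Theta(\tilde\ph)=0\qquad\text{for all vectors $v$.}
\end{equation}

Let $\ph$ be torsion-free, and put $\curl X=*(dX\wedge\psi)$. The \emph{Dirac operator} on $S=\Lambda^0\oplus\Lambda^1$ is
\[
\dirac(f,X)=(d^*X,\;df+\curl X).
\]
It is formally self-adjoint. Since $d^*\curl=0$, $\curl d=0$ and $\curl^2=d^*d$, we have $\dirac^2=\Delta=\nabla^*\nabla$. Define bundle maps $\iota:S\to\Lambda^4$ and $p:\Lambda^3\to S$, and for each $3$-form $\sigma$ a bundle map $B_\sigma:\Lambda^5\to\Lambda^1$, by
\[
\iota(f,Y)=f\psi+Y\wedge\ph,\qquad
p\eta=\bigl(-\tfrac13{*(\eta\wedge\psi)},\ \tfrac12{*(\eta\wedge\ph)}\bigr),\qquad
(B_\sigma\tau)(v)=\tfrac13{*\bigl((v\hk\sigma)\wedge\tau\bigr)}.
\]

\begin{lemma}\label{identitylemma}
The following identities hold.
\begin{enumerate}[(a)]
\item $L_\ph\eta=-{*\eta}-\iota p\eta$.
\item $p(\Lie_X\ph)=\dirac(0,X)$. If $d\eta=0$, then the $1$-form component of $p\eta$ is coclosed.
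\item If $d^*Y=0$, then $\bigl(0,B_\ph\,d\iota(f,Y)\bigr)=\dirac(f,\frac23Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $p(a\ph)=(-\frac73a,0)$, $p(*(Y\wedge\ph))=(0,-2Y)$, and $p=0$ on $\Lambda^3_{27}$, which gives (a). Since $\Lie_X\ph=d(X\hk\ph)$, applying $d$ to the first two identities in~\eqref{algebra} gives the first claim of (b). The second claim is $d(\eta\wedge\ph)=0$. For (c), the same two identities give
\[
(v\hk\ph)\wedge(df\wedge\psi+dY\wedge\ph)=3\,df\wedge{*v}+2\,v\wedge{*\curl Y}.\qedhere
\]
\end{proof}

\section{$\mathrm{G}_2$ conifolds}\label{conifoldsec}

\subsection{$\mathrm{G}_2$ cones}\label{conesec}

Let $C=(0,\infty)\times\Sigma$ have metric $g_C=dr^2+r^2g_\Sigma$, with $\Sigma^6$ compact and connected. A tensor on $C$ is \emph{homogeneous of order} $\lambda$ if it is $r^\lambda$ times a radially parallel tensor. We call $C$ a \G~\emph{cone} if $g_C$ is induced by a torsion-free \G~structure $\ph_C$ that is homogeneous of order $0$. As in~\cite{KL}, we require the holonomy to be all of \G. Thus \emph{$C$ has no nonzero parallel vector field}.

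We write $\Delta^k$ for the Laplacian on $k$-forms and $\dd$ for the restriction of $d+d^*$ to $3$-forms. For an operator $A$ on $C$, let $\mathcal K(\lambda)_A$ be the space of elements of $\ker A$ that are homogeneous of order $\lambda$, and let $k_A(\lambda)$ be its dimension. We say that $\lambda$ is \emph{critical} for $A$ if $k_A(\lambda)\neq0$. For the formally self-adjoint elliptic operators $d+d^*$, $\dirac$ and $\Delta^k$, of order $m=1$ or $2$, the critical rates are discrete and symmetric under $\lambda\mapsto m-7-\lambda$.

The form $r^\lambda\sum_k(r^{k-1}dr\wedge a_{k-1}+r^kb_k)$, with $a_j,b_j\in\Omega^j(\Sigma)$, is in the kernel of $d+d^*$ exactly when
\begin{equation}\label{separation}
(\lambda+k)b_k=d_\Sigma a_{k-1}+d_\Sigma^*a_{k+1},\qquad (\lambda+7-k)a_{k-1}=d_\Sigma b_{k-2}+d^*_\Sigma b_k\qquad\text{for all $k$}.
\end{equation}
This is the eigenvalue problem of a self-adjoint operator on $\Sigma$. Hence separation of variables produces neither complex rates nor powers of $\log r$. The same holds for $\dirac$, because it embeds in $d+d^*$: the symbol of $\dirac$ makes $S$ a Clifford module, and the adjoint of the parallel surjection $\Lambda^\bullet\to S$, $a\mapsto a\cdot(1,0)$, intertwines the two operators. Finally, in radially parallel frames
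\begin{equation}\label{roughlap}
\nabla^*\nabla=-\partial_r^2-6r^{-1}\partial_r+r^{-2}T,
\end{equation}
where $T\geq0$ is a connection Laplacian on $\Sigma$. So the rates of $\Delta^0$ and $\Delta^1$ are the real, simple roots of $\mu(\mu+5)=\tau$ for eigenvalues $\tau$ of $T$, and again there are no logarithms.

\begin{lemma}\label{conelemma}
Let $C$ be a \G~cone.
\begin{enumerate}[(a)]
\item We have $k_\dd=0$ on $(-4,-3)$. The space $\mathcal K(-3)_\dd$ consists of the pullbacks of harmonic $3$-forms on $\Sigma$, and $*_C\,\mathcal K(-4)_\dd$ consists of the pullbacks of harmonic $4$-forms on $\Sigma$.
\item We have $k_{\Delta^0}(0)=k_{\Delta^0}(-5)=1$, and $k_{\Delta^0}=0$ elsewhere on $[-6,1]$. Also $k_{\Delta^1}=0$ on $(-5,0]$, $k_{\dirac}=0$ on $(-6,0)$, and $k_{\dirac}=k_{\Delta^0}+k_{\Delta^1}$ on $(-5,1)$.
\item Every $C^1$ vector field $W$ satisfies $\sup_{\{r\}\times\Sigma}|W|\leq c\,r\sup_{\{r\}\times\Sigma}|\nabla W|$, with $c$ depending only on $C$.
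\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a $3$-form, \eqref{separation} says that $(\lambda+3)b_3=d_\Sigma a_2$ and $(\lambda+4)a_2=d_\Sigma^*b_3$, with $b_3$ closed and $a_2$ coclosed. Hence $(\lambda+3)\|b_3\|^2=(\lambda+4)\|a_2\|^2$, and the claims follow.

(b) By~\eqref{roughlap}, a homogeneous harmonic section of $S$ vanishes if its order is in $(-5,0)$, and is parallel if its order is $0$. In particular $k_{\Delta^1}=0$ on $(-5,0]$. Applying this to differentials gives $k_{\Delta^0}=0$ on $(0,1]$. The symmetry of the critical rates now gives the claims about $k_{\Delta^0}$, and also $k_{\dirac}=0$ on $(-6,0)$. If $s$ is harmonic of order $\mu\in(-5,1)$, then $\dirac s\in\mathcal K(\mu-1)_{\dirac}=0$, which proves the last claim.

(c) By scaling we may take $r=1$. If the inequality failed, Arzel\`a--Ascoli would give a nonzero vector field parallel along $\{1\}\times\Sigma$. Dilations preserve $\nabla$, so its radially parallel extension would be parallel on $C$.
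\end{proof}

\subsection{AC and CS $\mathrm{G}_2$ manifolds}

\begin{defn}
Let $M$ be a connected $7$-manifold with a torsion-free \G~structure $\ph$. Suppose that the complement of a compact set is identified with
\begin{itemize}
\item $\{r>R\}$ in a \G~cone $C_1$, and that $\nu=\nu_1<0$ \quad (AC), \quad or
\item the disjoint union of the sets $\{r<R^{-1}\}$ in \G~cones $C_1,\dots,C_n$, and that $\nu=(\nu_1,\dots,\nu_n)$ with all $\nu_i>0$ \quad (CS).
\end{itemize}
Then $(M,\ph)$ is a \G~\emph{conifold of rate} $\nu$ if $|\nabla^j(\ph-\ph_{C_i})|=O(r^{\nu_i-j})$ on the $i$th end, for all $j\geq0$.
\end{defn}

A \emph{rate} $\lambda$ is a choice of a real number $\lambda_i$ for each end, and a single number stands for a constant tuple. Let $\varrho^\lambda$ be a smooth positive function equal to $r^{\lambda_i}$ on the $i$th end. We say that $\lambda'$ is \emph{faster} than $\lambda$, and $\lambda$ \emph{slower} than $\lambda'$, if $\varrho^{\lambda'-\lambda}\to0$ on every end. A rate is critical if some $\lambda_i$ is critical on $C_i$.

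\begin{defn}
A rate $\lambda$ is \emph{generic} if neither $\lambda$ nor $\lambda+1$ is critical for $d+d^*$.
\end{defn}

These are the two conditions used in~\cite{KL}. They exclude finitely many values of each $\lambda_i$ in any bounded interval. If $\lambda$ is generic, then $\lambda$ and $\lambda+1$ are noncritical for $\dirac$, since $\dirac$ embeds in $d+d^*$. Also $\lambda+1$ is noncritical for $\Delta^0$, since a harmonic function is either constant or has a nonzero closed and coclosed differential.

Let $\Upsilon^k:H^k(M)\to\bigoplus_iH^k(\Sigma_i)$ be restriction to the links. Its kernel is the image of $H^k_\cs(M)$. We write $b^3=\dim H^3(M)$ and $b^3_\cs=\dim H^3_\cs(M)$.

\section{Analysis on $\mathrm{G}_2$ conifolds}\label{analsec}

From now on $(M,\ph)$ is a \G~conifold of generic rate $\nu$.

\subsection{Weighted spaces and Fredholm operators}

Let $t$ be a proper smooth function on $M$ equal to $|\log r|$ on the ends. In both the AC and CS cases, $t\to\infty$ and $\varrho^\nu=e^{-|\nu_i|t}$ on the $i$th end. Fix a metric $\hat g$ equal to $dt^2+g_{\Sigma_i}$ on the ends, with distance $\hat d$. By \emph{charts} we mean those of a fixed atlas, made of finitely many coordinate balls and, on the ends, their translates in $t$. Let $\chi$ be a cutoff function supported on the ends and equal to $1$ for large $t$.

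Fix $\alpha\in(0,1)$. For a tensor $u$ with $a$ lower and $b$ upper indices, $\|u\|_{C^{k,\alpha}_\lambda}$ is the $C^{k,\alpha}(\hat g)$ norm of $\varrho^{b-a-\lambda}u$. We define $C^k_\lambda$ likewise. The Fr\'echet space $C^\infty_\lambda=\bigcap_kC^k_\lambda$ consists of the tensors with $|\nabla^ju|=O(\varrho^{\lambda-j})$ for all $j$. We put
\[
\Omega^k_\lambda=C^{1,\alpha}_\lambda(\Lambda^k),\qquad Z^k_\lambda=\{\eta\in\Omega^k_\lambda;\ d\eta=0\},\qquad \mathcal X=C^{2,\alpha}_{\nu+1}(TM).
\]

We quote two classical theorems. The first is the theory of Lockhart--McOwen~\cite{LM}. For its H\"older form see~\cite{MP}, \cite{Marshall} and~\cite[Appendix B]{FHN1}.

\begin{thm}\label{LMthm}
Let $A$ be $d+d^*$, $\dirac$ or $\Delta^0$, of order $m$. Let $\lambda$ and $\lambda'$ be noncritical for $A$, with $\lambda'$ faster than $\lambda$.
\begin{enumerate}[(a)]
\item The map $A_\lambda:C^{k+m,\alpha}_\lambda\to C^{k,\alpha}_{\lambda-m}$ is Fredholm, and its image is the annihilator of $\ker A_{m-7-\lambda}$ under the $L^2$ pairing. In particular, compactly supported smooth sections span its cokernel. If $A_\lambda u\in C^\infty_{\lambda-m}$, then $u\in C^\infty_\lambda$.
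\item The difference $\ind A_\lambda-\ind A_{\lambda'}$ is the sum, over all ends $i$ and all $\mu$ between $\lambda_i$ and $\lambda_i'$, of the numbers $k_A(\mu)$ for $C_i$.
\item Suppose that $|\lambda_i-\lambda_i'|<|\nu_i|$ for all $i$. If $u\in C^{k+m,\alpha}_\lambda$ and $Au\in C^{k,\alpha}_{\lambda'-m}$, then $u-\chi\gamma\in C^{k+m,\alpha}_{\lambda'}$, where $\gamma$ is a unique sum of elements of the spaces $\mathcal K(\mu)_A$ counted in (b).
\end{enumerate}
\end{thm}

\begin{thm}[Lockhart {\cite[Example 0.16]{Lock}}]\label{L2thm}
The space of closed and coclosed $3$-forms in $L^2$ has dimension $b^3_\cs$ in the AC case and $b^3$ in the CS case.
\end{thm}

\subsection{Pairs of closed forms}

Consider the map
\[
P_\lambda:Z^3_\lambda\oplus Z^4_\lambda\to\Omega^4_\lambda,\qquad P_\lambda(\eta,\xi)=\xi+{*\eta}.
\]
A superscript $i$ on $k_A$ refers to the cone $C_i$.

\begin{prop}\label{Pprop}
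The map $P_\nu$ is Fredholm. It is surjective in the AC case if $\nu>-4$. Its index is
\[
\ind P_\nu=\begin{cases}
b^3_\cs+\dim\im\Upsilon^3+\sum_{\lambda\in(-3,\nu)}k_\dd(\lambda)&\text{AC, }\nu\in[-3,0),\\[2pt]
b^3_\cs&\text{AC, }\nu\in(-4,-3),\\[2pt]
b^3_\cs-\dim\im\Upsilon^4-\sum_{\lambda\in(\nu,-4)}k_\dd(\lambda)&\text{AC, }\nu<-4,\\[2pt]
b^3-\dim\im\Upsilon^3-\sum_i\sum_{\lambda\in(-3,\nu_i)}k^i_\dd(\lambda)&\text{CS}.
\end{cases}
\]
\end{prop}
\begin{proof}
\emph{Kernel and cokernel.} Let $\lambda$ be generic. The kernel of $P_\lambda$ is isomorphic to the space of closed and coclosed $3$-forms of rate $\lambda$, which is finite-dimensional. The degree $4$ part of $(d+d^*)u$, for $u\in C^{2,\alpha}_{\lambda+1}(\Lambda^\bullet)$, is $du_3+d^*u_5$, and this lies in $\im P_\lambda$. So a linear functional on $\Omega^4_\lambda$ that kills $\im P_\lambda$, extended by zero to the other degrees, kills $\im(d+d^*)_{\lambda+1}$. By Theorem~\ref{LMthm}(a), it is the $L^2$ pairing with some $\kappa\in\ker(d+d^*)_{-7-\lambda}$. This $\kappa$ has pure degree $4$, so it is closed.

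It follows that $\coker P_\lambda$ is finite-dimensional and spanned by compactly supported forms. If $\lambda$ is slower than $-\frac72$, then $\kappa\in Z^4_\lambda\subseteq\im P_\lambda$, so $\|\kappa\|^2_{L^2}=0$. Hence $P_\lambda$ is surjective for such $\lambda$.

\emph{Changing the rate.} Let $\lambda'$ be generic and faster than $\lambda$, with $|\lambda_i-\lambda'_i|<|\nu_i|$, and put
\[
N=P_\lambda^{-1}(\Omega^4_{\lambda'})\big/\bigl(Z^3_{\lambda'}\oplus Z^4_{\lambda'}\bigr).
\]
Since $\Omega^4_\lambda=\im P_\lambda+\Omega^4_{\lambda'}$, the snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to\ker P_{\lambda'}\to\ker P_\lambda\to N\to\coker P_{\lambda'}\to\coker P_\lambda\to0.
\end{equation}
Thus $\ind P_\lambda-\ind P_{\lambda'}=\dim N$.

If $P_\lambda(\eta,\xi)\in\Omega^4_{\lambda'}$, then $(d+d^*)\eta\in C^{0,\alpha}_{\lambda'-1}$. By Theorem~\ref{LMthm}(c), modulo forms of rate $\lambda'$ we have
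\[
\eta\equiv\chi\gamma,\qquad \xi\equiv-\chi\,{*_C\gamma}.
\]
By uniqueness $\gamma$ has pure degree $3$, so it is a sum of elements of the spaces $\mathcal K(\mu)_\dd$ with $\mu$ between the two rates. Therefore $N$ is the space of those sums $\gamma$ for which $\chi\gamma$ and $\chi\,{*_C\gamma}$ are both congruent to closed forms on $M$.

A closed $k$-form $\omega$ on the cone, homogeneous of order $\mu\neq-k$, equals $d\sigma$ with $\sigma=(\mu+k)^{-1}r\partial_r\hk\omega$. Then $\chi\omega\equiv d(\chi\sigma)$. So the only conditions are on the order $-3$ part of $\gamma$ and the order $-4$ part of $*_C\gamma$. By Lemma~\ref{conelemma}(a), each of these is a harmonic $k$-form $\beta$ on the links, of order $-k$.

We claim that $\chi\beta$ is congruent to a closed form if and only if $[\beta]\in\im\Upsilon^k$. The condition is necessary because the error has rate faster than $-k$, so its periods over cycles in $\{r\}\times\Sigma_i$ tend to zero. Conversely, if $\zeta$ is closed on $M$ and $\zeta=\beta+d\sigma$ on the ends, then $\chi\beta\equiv\zeta-d(\chi\sigma)$. Hence crossing $-3$ on all ends at once contributes $\dim\im\Upsilon^3$ to $\dim N$, and crossing $-4$ contributes $\dim\im\Upsilon^4$. Crossing any other $\mu$ on the $i$th end contributes $k^i_\dd(\mu)$.

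\emph{The base case.} By Lemma~\ref{conelemma}(a) and~\eqref{snake}, the kernel and cokernel are the same for all generic constant rates in $(-4,-3)$. Taking $\lambda$ slower than $-\frac72$ shows that the cokernel is zero. Forms of rate faster than $-\frac72$ are in $L^2$, while closed and coclosed $L^2$ forms lie in $C^\infty_{-7/2}$ by local elliptic estimates. So the kernel is the space in Theorem~\ref{L2thm}. We now move monotonically from $(-4,-3)$ to $\nu$ in small steps, using constant tuples when we cross $-3$. (If $\nu=-3$ is generic, then $H^3(\Sigma)=0$ and the first two formulas agree.)
\end{proof}

\subsection{The Dirac operator and gauge-fixing}

Let $\mathcal Q=\{(f,Y)\in C^{1,\alpha}_\nu(S);\ d^*Y=0\}$. By Lemma~\ref{identitylemma}(b), $p$ maps $Z^3_\nu$ into $\mathcal Q$, and we can define
\[
\mathcal G:\mathcal X\to\mathcal Q,\qquad \mathcal GX=p(\Lie_X\ph)=\dirac(0,X).
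\]

\begin{prop}\label{Gprop}
The map $\mathcal G$ is Fredholm, and its image has a complement $V\subseteq C^\infty_\nu(S)$. If we write $j(\lambda)=k_{\dirac}(\lambda+1)-k_{\Delta^0}(\lambda+1)$, then
\[
\ind\mathcal G=\begin{cases}
\sum_{\lambda\in(-3,\nu)}k_{\Delta^1}(\lambda+1)&\text{AC, }\nu>-6,\\[2pt]
-\sum_{\lambda\in(\nu,-7]}j(\lambda)&\text{AC, }\nu<-6,\\[2pt]
-1-\sum_i\sum_{\lambda\in(-1,\nu_i)}j^i(\lambda)&\text{CS}.
\end{cases}
\]
\end{prop}
\begin{proof}
The following diagram commutes and has exact rows. The horizontal surjections are $(h,X)\mapsto h$ and $(f,Y)\mapsto d^*Y$.
\[
\begin{array}{ccccccccc}
0&\to&\mathcal X&\to&C^{2,\alpha}_{\nu+1}(S)&\to&C^{2,\alpha}_{\nu+1}(\Lambda^0)&\to&0\\[3pt]
&&\downarrow{\scriptstyle\mathcal G}&&\downarrow{\scriptstyle\dirac}&&\downarrow{\scriptstyle\Delta^0}\\[3pt]
0&\to&\mathcal Q&\to&C^{1,\alpha}_\nu(S)&\to&d^*\Omega^1_\nu&\to&0
\end{array}
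\]
By the snake lemma, $\mathcal G$ is Fredholm and
\[
\ind\mathcal G=\ind\dirac_{\nu+1}-\ind\Delta^0_{\nu+1}-\delta_0,
\]
where $\delta_0$ is the codimension of $d^*\Omega^1_\nu$ in $C^{0,\alpha}_{\nu-1}$. By Theorem~\ref{LMthm}(a) for $\Delta^0$, the annihilator of $d^*\Omega^1_\nu$ consists of the constant functions of rate $-6-\nu$. So $\delta_0=0$ in the AC case with $\nu>-6$, and $\delta_0=1$ otherwise.

By self-adjointness, $\ind\dirac_{-3}=\ind\Delta^0_{-5/2}=0$. The formulas now follow from Theorem~\ref{LMthm}(b) and Lemma~\ref{conelemma}(b). Indeed, $j(\lambda)=k_{\Delta^1}(\lambda+1)$ on $(-6,0)$, which vanishes on $(-6,-1]$. Also $j=0$ on $(-7,-6)$, and in the second case $j(-6)=-1$ cancels $\delta_0$.

Finally, write any $q\in\mathcal Q$ as $\dirac(h,X)+s$ with $s$ smooth and compactly supported. Then $\Delta h$ is smooth and compactly supported, so $h\in C^\infty_{\nu+1}$. Hence $q-\mathcal GX=(0,dh)+s$ lies in $C^\infty_\nu$, and $V$ can be chosen as claimed.
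\end{proof}

\subsection{Isometries asymptotic to the identity}

Let $\mathcal T_\nu$ be the set of torsion-free \G~structures in $\ph+C^\infty_\nu(\Lambda^3)$, with the $C^\infty_\nu$ topology. Let $\Diff_{\nu+1}$ be the group of diffeomorphisms $F$ of $M$ such that, in the charts on the ends, $F-\Id$ and all its derivatives are $O(\varrho^\nu)$. It acts on $\mathcal T_\nu$ by homeomorphisms. We call a $C^2$ diffeomorphism $F$ \emph{asymptotic to the identity} if $\hat d(F(x),x)\to0$ on the ends.

\begin{prop}\label{properprop}
Let $\mathcal B\subseteq\mathcal T_\nu$ be compact. Let $\mathcal F$ be the set of $F$ that are asymptotic to the identity and satisfy $F^*\ph_1=\ph_2$ for some $\ph_1,\ph_2\in\mathcal B$.
\begin{enumerate}[(a)]
\item We have $\mathcal F\subseteq\Diff_{\nu+1}$. Every sequence in $\mathcal F$ has a subsequence that converges to an element of $\mathcal F$, uniformly with all derivatives with respect to $\hat g$.
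\item If $F$ is asymptotic to the identity and $F^*\ph=\ph$, then $F=\Id$.
\end{enumerate}
\end{prop}
\begin{proof}
The constants $c$ and $t_0$ below depend only on $\mathcal B$, and $t_0$ is large. Let $g_1,g_2$ be the metrics of $\ph_1,\ph_2$. The Euler field $E=r\partial_r=\pm\partial_t$ satisfies $\nabla E=\Id$ on the cone, so $|\nabla^{g_j}E-\Id|\leq c\varrho^\nu$.

Suppose that $\hat d(F(x),x)\leq1$ on $\{t\geq t_1\}$, where $t_1\geq t_0$. Since $F$ is an isometry, on this region the vector field $W=F^*E-E$ satisfies
\[
|\nabla^{g_2}W|=\bigl|F^*(\nabla^{g_1}E-\Id)-(\nabla^{g_2}E-\Id)\bigr|\leq c\varrho^\nu.
\]
The connection of $g_2$ differs from that of the cone by $O(\varrho^{\nu-1})$, so for large $t_0$ Lemma~\ref{conelemma}(c) applies to it and gives $|W|\leq c\varrho^{\nu+1}$. Therefore $dF(E)-E\circ F=-dF(W)$ has $\hat g$-length at most $c\varrho^\nu$. This length is the speed of the curve $t\mapsto F(t,\sigma)-(t,0)$ in $\R\times\Sigma_i$, which tends to $(0,\sigma)$. Integrating from $t=\infty$ gives
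\begin{equation}\label{displacement}
\hat d(F(x),x)\leq c\varrho^\nu\qquad\text{on }\{t\geq t_1\}.
\end{equation}
Increase $t_0$ so that the right hand side is less than $\frac12$. The set of admissible $t_1$ is then nonempty, closed and open in $[t_0,\infty)$. So~\eqref{displacement} holds with $t_1=t_0$. It also holds for $F^{-1}$, and hence $F$ maps $\{t\leq t_0\}$ into $\{t\leq t_0+1\}$.

As $F$ is an isometry, $dF$ is now uniformly bounded with respect to $\hat g$. In charts,
\[
\partial_a\partial_bF^k=(\Gamma_2)^l_{ab}\,\partial_lF^k-\bigl((\Gamma_1)^k_{lm}\circ F\bigr)\,\partial_aF^l\,\partial_bF^m,
\]
where $\Gamma_j$ are the Christoffel symbols of $g_j$. So $F$ is smooth, with uniform bounds on all derivatives. On the ends $\Gamma_1-\Gamma_2=O(\varrho^\nu)$ with all derivatives, so $u=F-\Id$ satisfies
\[
|\partial^2u|\leq c\,(|u|+|\partial u|+\varrho^\nu).
\]
By~\eqref{displacement} and the interpolation inequality $\|\partial u\|_{C^0}\leq\e\|\partial^2u\|_{C^0}+c_\e\|u\|_{C^0}$, we get $|\partial u|+|\partial^2u|\leq c\varrho^\nu$. Differentiating the equation gives $|\partial^ku|\leq c_k\varrho^\nu$ for all $k$. Part (a) follows from Arzel\`a--Ascoli, applied to $F$ and $F^{-1}$, because $\varrho^\nu\to0$.

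For (b), the estimates hold with the same constants for every iterate $H$ of $F$. Take $x$ near the centre of a chart so far out that $|\partial(H-\Id)|\leq\frac12$ there for all such $H$. Then $|H^2(x)-x|\geq\frac32|H(x)-x|$, and so
\[
(\tfrac32)^k\,|F(x)-x|\leq|F^{2^k}(x)-x|\leq c\varrho^\nu\qquad\text{for all $k$}.
\]
Thus the isometry $F$ fixes an open set pointwise. Since $M$ is connected, $F=\Id$.
\end{proof}

\section{The deformation theory of $\mathrm{G}_2$ conifolds}\label{modulisec}

\subsection{The moduli space}

For a vector field $X$ let $e_X(x)=\exp_xX(x)$, using the exponential map of $\hat g$. If $\|X\|_{C^1_1}$ is small, then $e_X$ is a diffeomorphism, and every diffeomorphism that is $C^1(\hat g)$-close to the identity has this form. Let $\mathcal D_{\nu+1}$ be the identity component of $\Diff_{\nu+1}$, that is, the subgroup generated by these $e_X$ with $X\in C^\infty_{\nu+1}$. (Section~\ref{flowsec} shows that time-one flows generate the same group.) The \emph{moduli space} is the topological quotient
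\[
\mathcal M_\nu=\mathcal T_\nu/\mathcal D_{\nu+1}.
\]
The space of \emph{infinitesimal deformations} is
\[
\mathcal I=\{\eta\in Z^3_\nu;\ dL_\ph\eta=0\}\big/\{\Lie_X\ph;\ X\in\mathcal X\},
\]
and the \emph{obstruction space} is $\mathcal O=\Omega^4_\nu/(Z^4_\nu+{*Z^3_\nu}+\iota\mathcal Q)$.

\begin{thm}\label{mainthm}
Let $(M,\ph)$ be a \G~conifold of generic rate $\nu$. Then $\mathcal I$ and $\mathcal O$ are finite-dimensional, and a neighbourhood of $[\ph]$ in $\mathcal M_\nu$ is homeomorphic to the zero set of a smooth map from a neighbourhood of $0$ in $\mathcal I$ to $\mathcal O$. Put $\vdim\mathcal M_\nu=\dim\mathcal I-\dim\mathcal O$.
\begin{enumerate}[(a)]
\item In the AC case with $\nu\in(-4,0)$, we have $\mathcal O=0$ and $\mathcal M_\nu$ is a smooth manifold. Its dimension is $b^3_\cs$ if $\nu<-3$, and otherwise
\[
\dim\mathcal M_\nu=b^3_\cs+\dim\im\Upsilon^3+\sum_{\lambda\in(-3,\nu)}\bigl(k_\dd(\lambda)-k_{\Delta^1}(\lambda+1)\bigr).
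\]
\item In the AC case with $\nu<-4$,
\[
\vdim\mathcal M_\nu=b^3_\cs-\dim\im\Upsilon^4-\sum_{\lambda\in(\nu,-4)}k_\dd(\lambda)+\sum_{\lambda\in(\nu,-7]}\bigl(k_{\dirac}(\lambda+1)-k_{\Delta^0}(\lambda+1)\bigr),
\]
where the last sum is empty if $\nu>-7$.
\item In the CS case,
\begin{align*}
\vdim\mathcal M_\nu={}&\dim\im\bigl(H^3_\cs(M)\to H^3(M)\bigr)-\sum_{i=1}^n\sum_{\lambda\in(-3,\nu_i)}k^i_\dd(\lambda)\\
&+1+\sum_{i=1}^n\sum_{\lambda\in(-1,\nu_i)}\bigl(k^i_{\dirac}(\lambda+1)-k^i_{\Delta^0}(\lambda+1)\bigr).
\end{align*}
\end{enumerate}
\end{thm}

\begin{rmk}
The formulas in (a) and (b) are those of~\cite{KL}. The CS formula is given there for small $\nu$. In that case the sums in (c) run over $(-3,0]$ and $(-1,0]$, and the $\Delta^0$ terms vanish by Lemma~\ref{conelemma}(b), so the two agree. By~\eqref{separation}, for $\lambda\neq-3,-4$ the number $k_\dd(\lambda)$ is the multiplicity of the eigenvalue $(\lambda+3)(\lambda+4)$ of the Laplacian on coclosed $2$-forms on the link.
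\end{rmk}

\subsection{Proof of the main theorem}

The four steps are as follows.
\begin{enumerate}[{\it Step 1:}]
\item We rewrite the torsion-free condition as an algebraic equation $\Phi=0$.
\item We linearize $\Phi$, choose a slice, and describe the solutions in the slice.
\item We identify these solutions with an open subset of $\mathcal M_\nu$.
\item We read off the smooth structure and the dimension.
\end{enumerate}

\subsubsection{Step 1: An algebraic form of the torsion-free condition}

For $\eta$ small, define
\[
\Phi:Z^3_\nu\oplus Z^4_\nu\oplus\mathcal Q\to\Omega^4_\nu,\qquad \Phi(\eta,\xi,q)=\psi+\xi-\iota q-\Theta(\ph+\eta).
\]
This map is smooth, because $\Theta$ is fibrewise analytic and multiplication is continuous on $C^{1,\alpha}_\nu$.

\begin{lemma}\label{qlemma}
If $\|\eta\|_{C^{1,\alpha}_\nu}$ is small, then $\Phi(\eta,\xi,q)=0$ if and only if $\ph+\eta$ is torsion-free, $\xi=\Theta(\ph+\eta)-\psi$, and $q=0$.
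\end{lemma}
\begin{proof}
It suffices to show that $\Phi=0$ forces $q=(f,Y)$ to vanish. If $s\in\ker\dirac_\nu$, then $|s|^2$ is subharmonic and tends to zero on the ends, so $s=0$. Thus the Fredholm map $\dirac_\nu$ is injective, and hence bounded below.

If $\Phi=0$, then $d\Theta(\ph+\eta)=-d\iota q$. So $(B_\ph+B_\eta)\,d\iota q=0$ by~\eqref{bianchi}. By Lemma~\ref{identitylemma}(c),
\[
\|q\|_{C^{1,\alpha}_\nu}\leq c\,\|\dirac(f,\tfrac23Y)\|_{C^{0,\alpha}_{\nu-1}}=c\,\|B_\eta\,d\iota q\|_{C^{0,\alpha}_{\nu-1}}\leq c\,\|\eta\|_{C^{1,\alpha}_\nu}\|q\|_{C^{1,\alpha}_\nu}.
\]
Hence $q=0$.
\end{proof}

\subsubsection{Step 2: The deformation complex and the slice}

By Lemma~\ref{identitylemma}(a), the derivative of $\Phi$ at $0$ is
\[
\Phi'(\eta,\xi,q)=\xi-\iota q-L_\ph\eta=P_\nu(\eta,\xi)+\iota(p\eta-q).
\]
Put $\delta X=(\Lie_X\ph,\Lie_X\psi,0)$. Since $\Lie_X\psi=L_\ph\Lie_X\ph$, we have a complex
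\begin{equation}\label{complex}
\mathcal X\xrightarrow{\ \delta\ }Z^3_\nu\oplus Z^4_\nu\oplus\mathcal Q\xrightarrow{\ \Phi'\ }\Omega^4_\nu.
\end{equation}

\begin{lemma}\label{complexlemma}
The map $X\mapsto\Lie_X\ph$ is injective on $\mathcal X$. The cohomology spaces of~\eqref{complex} are $0$, $\mathcal I$ and $\mathcal O$, and there is an exact sequence
\begin{equation}\label{les}
0\to\ker\mathcal G\to\ker P_\nu\to\mathcal I\to\coker\mathcal G\to\coker P_\nu\to\mathcal O\to0.
\end{equation}
\end{lemma}
\begin{proof}
If $\Lie_X\ph=0$, then $\dirac(0,X)=0$, so $X\in C^\infty_{\nu+1}$. Its flow preserves $\ph$ and is asymptotic to the identity, so $X=0$ by Proposition~\ref{properprop}(b).

Linearizing~\eqref{bianchi} gives $B_\ph\,dL_\ph\eta=0$ for closed $\eta$. As in Lemma~\ref{qlemma}, it follows that $q=0$ on $\ker\Phi'$. So the middle cohomology is $\mathcal I$, and clearly $\coker\Phi'=\mathcal O$.

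The identity of $\mathcal X$ and the map $(\eta,\xi,q)\mapsto p\eta-q$ define a surjection from~\eqref{complex} onto the complex $\mathcal X\xrightarrow{\mathcal G}\mathcal Q\to0$. Its kernel is isomorphic to $0\to Z^3_\nu\oplus Z^4_\nu\xrightarrow{P_\nu}\Omega^4_\nu$. The associated long exact sequence is~\eqref{les}.
\end{proof}

In particular, $\mathcal I$ and $\mathcal O$ are finite-dimensional. Let $V$ be as in Proposition~\ref{Gprop}. The space $\{\eta\in Z^3_\nu;\ p\eta\in V\}$ contains the finite-dimensional subspace $\{\Lie_X\ph;\ X\in\ker\mathcal G\}$. Let $\mathcal S$ be a closed complement of this subspace. Since $\mathcal Q=\im\mathcal G\oplus V$, the map
\begin{equation}\label{splitting}
\mathcal X\oplus\mathcal S\to Z^3_\nu,\qquad (X,\eta)\mapsto\Lie_X\ph+\eta
\end{equation}
is an isomorphism. Let $\Pi:Z^3_\nu\to\mathcal X$ be the first component of its inverse. For small $\e>0$, define
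\[
\mathcal R_\e=\{\ph+\eta;\ \eta\in\mathcal S,\ \|\eta\|_{C^{1,\alpha}_\nu}<\e,\ d\Theta(\ph+\eta)=0\}.
\]

\begin{prop}\label{Rprop}
Let $\e$ be sufficiently small.
\begin{enumerate}[(a)]
\item Near $\ph$, the set $\mathcal R_\e$ is homeomorphic to the zero set of a smooth map from a neighbourhood of $0$ in $\mathcal I$ to $\mathcal O$. If $\mathcal O=0$, then $\mathcal R_\e$ is a smooth submanifold of $\ph+\mathcal S$ of dimension $\dim\mathcal I$.
\item We have $\mathcal R_\e\subseteq\mathcal T_\nu$, and the $C^{1,\alpha}_\nu$ and $C^\infty_\nu$ topologies on $\mathcal R_\e$ agree. A family in $\mathcal R_\e$ that is smooth in $C^{1,\alpha}_\nu$ is smooth in every $C^{k,\alpha}_\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By~\eqref{splitting}, the space $\mathcal S\oplus Z^4_\nu\oplus\mathcal Q$ is a complement of $\im\delta$. So the restriction of $\Phi'$ to it is Fredholm, with kernel $\mathcal I$ and cokernel $\mathcal O$. By the implicit function theorem, the zeros of $\Phi$ in this space that project to $0$ in $\im\Phi'$ can be found as follows. The equation obtained by projecting $\Phi$ to $\im\Phi'$ defines a submanifold near $0$, parametrized by an open set in $\mathcal I$. On it, the remaining component of $\Phi$ is a smooth map to $\mathcal O$. By Lemma~\ref{qlemma}, the zero set of $\Phi$ is the graph over $\mathcal R_\e$ of the smooth map $\ph+\eta\mapsto(\Theta(\ph+\eta)-\psi,0)$. This proves (a).

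(b) Write $\Theta(\ph+\eta)=\psi-{*\eta}-\iota p\eta+Q(\eta)$. Since $\ph$ is parallel, $*dQ(\eta)=a(\eta)\nabla\eta$, where $a$ is smooth and $a(0)=0$. On $\mathcal R_\e$ we therefore have
\[
A_\eta\eta=b(\eta),\qquad\text{where}\qquad A_\eta u=(d+d^*)u+a(\eta)\nabla u_3,\qquad b(\eta)=*d\iota p\eta.
\]
Here $u$ is a form of mixed degree and $u_3$ is its degree $3$ part. The operator $A_\eta$ is elliptic for small $\e$. Because $p\eta\in V$, the bounded linear map $b$ takes $\mathcal S$ into a finite-dimensional subspace of $C^\infty_{\nu-1}$.

Suppose that $\eta\in C^{k,\alpha}_\nu$, with $k\geq1$. Interior Schauder theory~\cite[Chapter 6]{Morrey} in each chart gives regularity for $A_\eta$, with the estimate
\begin{equation}\label{schauder}
\|u\|_{C^{k+1,\alpha}_\nu}\leq c\,\bigl(\|A_\eta u\|_{C^{k,\alpha}_{\nu-1}}+\|u\|_{C^0_\nu}\bigr).
\end{equation}
The constant is uniform for $\eta$ bounded in $C^{k,\alpha}_\nu$. By induction, $\eta\in C^\infty_\nu$.

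Next, $A_\eta:C^{k+1,\alpha}_\nu\to C^{k,\alpha}_{\nu-1}$ depends smoothly on $\eta\in C^{k,\alpha}_\nu$, and for two solutions we have
\[
A_\eta(\eta'-\eta)=b(\eta'-\eta)-(A_{\eta'}-A_\eta)\eta'.
\]
So by~\eqref{schauder}, convergence in $C^{k,\alpha}_\nu$ implies convergence in $C^{k+1,\alpha}_\nu$. Likewise, for a family that is smooth in $C^{k,\alpha}_\nu$, the difference quotients are Cauchy in $C^{k+1,\alpha}_\nu$. The derivative $\dot\eta$ solves $A_\eta\dot\eta=b(\dot\eta)-\dot A_\eta\eta$, and repeating the argument gives derivatives of all orders in $C^{k+1,\alpha}_\nu$.
\end{proof}

\subsubsection{Step 3: The slice theorem}

\begin{thm}\label{slicethm}
For small $\e$, the projection $\mathcal R_\e\to\mathcal M_\nu$ maps a neighbourhood of $\ph$ homeomorphically onto an open set. Moreover, $\mathcal M_\nu$ is Hausdorff.
\end{thm}
\begin{proof}
In a chart, rescaled by the value of $\varrho$ at its centre, $e_X^*\tilde\ph$ has the form $H(x,X(x),\partial X(x))$. The function $H$ is linear in $\tilde\ph$ and as differentiable as $\tilde\ph$, with bounds that are uniform over the charts. So Taylor's theorem gives two facts, for $\|X\|_{C^{2,\alpha}_1}$ small. First, for each $l\geq1$ the map $(X,\tilde\ph)\mapsto e_X^*\tilde\ph-\ph\in\Omega^3_\nu$ is of class $C^l$ in $X\in\mathcal X$ and $\tilde\ph-\ph\in C^{l+3}_\nu$. Second, for $\tilde\ph$ near $\ph$,
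\begin{equation}\label{taylor}
\|e_X^*\tilde\ph-\tilde\ph-\Lie_X\ph\|_{C^{1,\alpha}_\nu}\leq c\,\bigl(\|X\|_{C^{2,\alpha}_1}+\|\tilde\ph-\ph\|_{C^4_\nu}\bigr)\|X\|_{C^{2,\alpha}_{\nu+1}}.
\end{equation}

\emph{Injectivity.} If the projection is injective for no $\e$, there are $\ph_j\neq\ph_j'$ in $\mathcal R_{1/j}$ and $F_j\in\mathcal D_{\nu+1}$ with $F_j^*\ph_j=\ph_j'$. Both sequences converge to $\ph$ in $\mathcal T_\nu$, by Proposition~\ref{Rprop}(b). By Proposition~\ref{properprop}, a subsequence of $F_j$ converges to a diffeomorphism fixing $\ph$, which must be the identity. So $F_j=e_{X_j}$ with $X_j\in\mathcal X$ and $\|X_j\|_{C^{2,\alpha}_1}\to0$. Since $\ph_j'-\ph_j\in\mathcal S$, we have
\[
X_j=-\Pi\bigl(e_{X_j}^*\ph_j-\ph_j-\Lie_{X_j}\ph\bigr).
\]
Then~\eqref{taylor} forces $X_j=0$ for large $j$, a contradiction. Fix $\e$ such that the projection is injective.

\emph{Openness.} For closed $\tilde\ph$ near $\ph$ in $C^4_\nu$, consider the equation $\Pi(e_X^*\tilde\ph-\ph)=0$. Its derivative in $X$ at $(0,\ph)$ is the identity of $\mathcal X$. So it has a unique small solution $X(\tilde\ph)$, and
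\[
s(\tilde\ph)=e_{X(\tilde\ph)}^*\tilde\ph\in\ph+\mathcal S.
\]
The map $s$ fixes the points of $\ph+\mathcal S$ in its domain, and it is of class $C^l$ from $C^{l+3}_\nu$ to $C^{1,\alpha}_\nu$ for every $l\geq1$.

Let $\mathcal U$ be a small open neighbourhood of $\ph$ in $\mathcal T_\nu$. For $\tilde\ph\in\mathcal U$, the structure $s(\tilde\ph)$ is torsion-free, so it lies in $\mathcal R_\e\subseteq\mathcal T_\nu$. Proposition~\ref{properprop}(a) then shows that $X(\tilde\ph)\in C^\infty_{\nu+1}$. So $s:\mathcal U\to\mathcal R_\e$ is continuous and preserves $\mathcal D_{\nu+1}$-orbits. The quotient map $\mathcal T_\nu\to\mathcal M_\nu$ is open, so the image of $\mathcal U$ is open. On this image, $s$ induces a continuous inverse of the projection. Hence $\mathcal R_\e\cap\mathcal U$ maps homeomorphically onto an open set.

\emph{The Hausdorff property.} Suppose that $\ph_j\to\ph_\infty$ and $F_j^*\ph_j\to\ph'_\infty$, with $F_j\in\mathcal D_{\nu+1}$. By Proposition~\ref{properprop}(a), a subsequence of $F_j$ converges to some $F\in\Diff_{\nu+1}$ with $F^*\ph_\infty=\ph'_\infty$. For large $j$, the map $F^{-1}F_j$ is $C^1(\hat g)$-close to the identity, so $F\in\mathcal D_{\nu+1}$. Thus the orbit relation is closed. As the quotient map is open, $\mathcal M_\nu$ is Hausdorff.
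\end{proof}

\subsubsection{Step 4: Smoothness and the dimension of the moduli space}

Theorem~\ref{slicethm} and Proposition~\ref{Rprop}(a) give the local model in Theorem~\ref{mainthm}. By~\eqref{les},
\[
\vdim\mathcal M_\nu=\ind P_\nu-\ind\mathcal G.
\]
The formulas in (a), (b) and (c) now follow from Propositions~\ref{Pprop} and~\ref{Gprop}. In (c) we also use that $b^3-\dim\im\Upsilon^3$ is the dimension of $\ker\Upsilon^3=\im(H^3_\cs(M)\to H^3(M))$.

Suppose that $M$ is AC and $\nu\in(-4,0)$. Then $P_\nu$ is surjective, so $\mathcal O=0$. This holds at every point of $\mathcal T_\nu$, so the manifolds $\mathcal R_\e\cap\mathcal U$ provide charts covering $\mathcal M_\nu$. A transition map from a slice $\mathcal R'$ to a slice $\mathcal R$ is locally of the form $s\circ F^*$, for a fixed $F\in\mathcal D_{\nu+1}$. The inclusion of $\mathcal R'$ in $\ph+C^{l+3}_\nu$ is smooth by Proposition~\ref{Rprop}(b), the map $F^*$ is continuous and affine, and $s$ is of class $C^l$. Since $l$ is arbitrary, the transition maps are smooth. This completes the proof of Theorem~\ref{mainthm}.\qed

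\subsection{Generators of the diffeomorphism group}\label{flowsec}

In~\cite{KL}, the group $\mathcal D_{\nu+1}$ is described both as an identity component and as the group generated by exponentials of vector fields. For completeness, we check that the two descriptions agree when the exponential is read as the time-one flow $\phi_X$. The argument is the classical one for conjugating maps that are tangent to infinite order, and it is not used above.

\begin{lemma}
The flows $\phi_X$, for $X\in C^\infty_{\nu+1}(TM)$, generate $\mathcal D_{\nu+1}$.
\end{lemma}
\begin{proof}
Each $\phi_X=(\phi_{X/N})^N$ lies in $\mathcal D_{\nu+1}$. Conversely, let $F\in\mathcal D_{\nu+1}$ be $C^1(\hat g)$-close to the identity. We first work far out on the ends, with coordinate $w=\varrho^{-\nu}$. If $\phi_X^{-1}F=e_Y$ with $Y\in C^\infty_{m\nu+1}$, then $\phi_{X+Y}^{-1}F$ has the same form with $m+1$ in place of $m$. By Borel summation, there is $X\in C^\infty_{\nu+1}$ such that $F'=\phi_X^{-1}F$ differs from the identity by $O(w^{-N})$ for every $N$, with all derivatives.

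The vector field $\partial_w$ has rate $\nu+1$, and its flow $\tau$ is the translation $w\mapsto w+1$. The limit $h=\lim_{j\to\infty}\tau^{-j}(\tau F')^j$ is the infinite composition of the maps $\tau^{-j}F'\tau^j$. It therefore converges and decays as $F'$ does, and it satisfies $h\tau F'=\tau h$. So far out on the ends, $F=\phi_X\circ\tau^{-1}\circ(h^{-1}\tau h)$ is a product of three flows.

Cut off the three vector fields sufficiently far out. Then $F$ differs from a product of three flows on $M$ by a compactly supported, $C^1$-small diffeomorphism. The identity component of the group of compactly supported diffeomorphisms is simple, by Thurston~\cite{Thurston}. It is therefore generated by flows, since these generate a nontrivial normal subgroup.
\end{proof}

\end{document}
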